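\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{constr}[theorem]{Construction}
\newtheorem{ex}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newlist{rome}{enumerate}{2}
\setlist[rome]{label=(\roman*)}

\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cV}{\mathcal V}
\newcommand{\bN}{\mathbb N}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\el}{{\textstyle\int}}

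\title{Flexible and semiflexible limits for strict $n$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which weighted limits of strict $n$-categories respect equivalences, for every $2\leq n\leq\omega$. A weighted limit preserves the trivial fibrations of the folk model structure if and only if its weight becomes a retract of a coproduct of representables once the top-dimensional cells are discarded. This condition can be read off from the internal category of elements of the weight. It holds exactly for the limits built from products, splittings of idempotents, and inserters and equifiers of top-dimensional cells.

We then show that a weighted limit preserves all weak equivalences if and only if its weight is a retract up to equivalence of such a weight. For $n=2$ these statements recover the classical theory of flexible and semiflexible limits. For $n\geq 3$ they imply that no strict weighted limit computes homotopy pullbacks.
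\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{The two-dimensional picture}
A limit in a $2$-category may change drastically when its diagram is replaced by an equivalent one. The pullback of two objects $x,y\colon *\to A$ of a category records whether they are equal, and equivalences do not reflect equality. The iso-comma object of $x$ and $y$ is the set of isomorphisms between them, and has no such defect. Both are strict weighted limits, so the difference between them is a property of their weights.

The well-behaved weights are completely understood. Bird--Kelly--Power--Street \cite{BKPS} show that the \emph{flexible} limits are those constructible from products, inserters, equifiers, and splittings of idempotents. Leaving out the idempotents gives the \emph{PIE} limits, which Power--Robinson \cite{PR} recognize from the set-valued functor of objects of the weight. Verity \cite{Verity} proves Par\'e's conjecture that flexible limits and \emph{persistent} double limits generate the same class, and Grandis--Par\'e \cite{GP} describe flexibility in terms of the double category of elements. Finally, Bourke--Garner \cite[\S 4]{BG} show that a weight is flexible precisely when its limit functor preserves surjective equivalences, and \emph{semiflexible} precisely when it preserves all equivalences.

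This class is large enough for the needs of weak $2$-category theory, since every bilimit can be computed by a flexible limit. From the viewpoint of homotopy theory, the reason is that $\Cat$ is a cartesian model category and the flexible weights are the projectively cofibrant ones \cite{Lack07,Gambino}.

\subsection*{Strict $n$-categories}
Let $1\leq m\leq\omega$, and let $m\Cat$ be the cartesian closed category of strict $m$-categories. Categories enriched in $m\Cat$ are strict $n$-categories, where $n=m+1$, and so there is a notion of weighted $n$-limit. There are also notions of weak equivalence and trivial fibration, given by the folk model structure of Lafont--M\'etayer--Worytkiewicz \cite{LMW}. For a weight $W\colon\cC\to m\Cat$, we can therefore ask the following.
\begin{enumerate}[label=(\Alph*)]
\item When does the limit functor $\{W,-\}$ preserve trivial fibrations? Which basic limits generate this class?
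\item When does $\{W,-\}$ preserve weak equivalences?
\item Are there enough such weights to compute homotopy limits?
\end{enumerate}
We call $W$ \emph{flexible} in case (A) and \emph{semiflexible} in case (B).

The model-categorical answer is not available beyond $n=2$. Lack \cite[\S 7]{Lack02} observes that the model structure on $2\Cat$ is not cartesian, so cofibrancy of a weight guarantees nothing. One can avoid the difficulty by using the Gray tensor product, as Lack does, or by working with $(\infty,n)$-categories, as in \cite{MRR}. Neither approach says which strict limits are invariant. We know of no earlier answer to the three questions for any $n\geq3$, although we also know of no place where they are recorded as a formal conjecture. We answer them here in every dimension.

\subsection*{New results}
Write $\tau$ for the functor that discards the $m$-cells of an $m$-category; for $m=\omega$ it is the identity. A \emph{top inserter} universally adds an $n$-cell between two parallel $(n-1)$-cells of an $n$-category, and a \emph{top equifier} universally makes two parallel $n$-cells equal. For $n=2$ they are the usual inserters and equifiers, and for $n=\omega$ there are none. Our answer to (A) is Theorem~\ref{thm:flexible}.

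\begin{theoremA}
For a weight $W\colon\cC\to m\Cat$, the following are equivalent:
\begin{rome}
\item the weight $W$ is flexible,
\item the weight $\tau W$ is a retract of a coproduct of representables,
\item each connected component of the internal category of elements of $\tau W$ has a natural weakly initial object,
\item the weight $W$ lies in the saturation of products, top inserters, top equifiers, and splittings of idempotents.
\end{rome}
\end{theoremA}

Condition (iii) uses the internal Grothendieck construction of Moser--Sarazola--Verdugo \cite{MSV}, and for $n=2$ it is the criterion of Verity and Grandis--Par\'e. Calling $W$ \emph{PIE} when $\tau W$ is a coproduct of representables, we answer (B) in Theorem~\ref{thm:semiflexible}.

\begin{theoremA}
For a weight $W\colon\cC\to m\Cat$, the following are equivalent:
\begin{rome}
\item the weight $W$ is semiflexible,
\item the functor $\{W,-\}$ sends pointwise trivial fibrations to weak equivalences,
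\item the weight $W$ is a retract up to equivalence of a PIE weight.
\end{rome}
\end{theoremA}

For $n=2$, every semiflexible weight is equivalent to a flexible one. Example~\ref{ex:sharp} shows that this fails for all $n\geq3$, so the retract in (iii) is needed. Question (C) has a negative answer, which combines Theorem~\ref{thm:ordinary} and Corollary~\ref{cor:pullback}.

\begin{theoremA}
Let $m\geq2$, and let $\cC$ be an ordinary category. A weight on $\cC$ is semiflexible if and only if it is equivalent to a weight whose cells of dimension $0<k<m$ are identities and whose functor of objects is projective. No strict weighted limit computes homotopy pullbacks of $m$-categories.
\end{theoremA}

The main step is to exclude generating cells of intermediate dimension. We record their presence by a \emph{length} function on the cells of $W$, and put this length on one end of a cylinder over $W$. Semiflexibility provides a strictly natural transformation between the two ends, and its naturality forces the length to vanish.

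\section{Strict higher categories and weights}

Throughout the paper, we fix $1\leq m\leq\omega$ and write $\cV=m\Cat$. We recall the folk model structure in Section~\ref{ss:folk} and weighted limits in Section~\ref{ss:weights}. Section~\ref{ss:filling} describes a way of producing trivial fibrations of weights.

\subsection{The folk model structure}\label{ss:folk}

\begin{notation}
We write $s_i$ and $t_i$ for the $i$-dimensional source and target of a cell, and $*_i$ for composition along $i$-cells, in diagrammatic order. In composites, a cell is identified with its iterated identities. An $m$-category is regarded as an $\omega$-category with only identities above dimension $m$. When $m$ is finite, its $m$-cells are called \textbf{top cells}.

We write $D_k$ for the free $k$-cell and $\partial D_k$ for its boundary. For a commutative monoid $M$ and $j\geq1$, the $j$-category $B^jM$ has one cell in each dimension below $j$, and has $M$ as its set of $j$-cells.
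\end{notation}

\begin{defn}
The \textbf{reversible} cells form the largest class of cells with the following property: for each $k$-cell $u\colon x\to y$ in the class, there are a $k$-cell $\bar u\colon y\to x$ and cells $u*_{k-1}\bar u\to 1_x$ and $\bar u*_{k-1}u\to 1_y$ in the class. We write $x\sim y$ if there is a reversible cell $x\to y$.

A functor $f\colon A\to B$ is a \textbf{weak equivalence} if
\begin{rome}
\item for every object $y$ of $B$ there is an object $x$ of $A$ with $fx\sim y$,
\item for all parallel cells $x,x'$ of $A$ and every cell $v\colon fx\to fx'$, there is a cell $u\colon x\to x'$ with $fu\sim v$.
\end{rome}
It is a \textbf{trivial fibration} if these conditions hold with equality in place of $\sim$.
\end{defn}

We use the following results of \cite[\S\S 4 and 6]{LMW}.

\begin{theorem}\label{thm:LMW}
\leavevmode
\begin{enumerate}
\item The relation $\sim$ is an equivalence relation, and functors preserve reversible cells.
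\item The category $m\Cat$ has a model structure with the above weak equivalences and trivial fibrations.
\item \textup{(Division.)} If $u\colon x\to y$ is a reversible $1$-cell of $A$, then the functors
\[u*_0-\colon A(y,z)\to A(x,z)\quad\text{and}\quad -*_0u\colon A(z,x)\to A(z,y)\]
are weak equivalences for every object $z$.
\end{enumerate}
\end{theorem}

\begin{rem}\label{rem:top}
Three observations follow from the definitions. A functor is a weak equivalence if and only if it satisfies (i) and induces weak equivalences on homs, and similarly for trivial fibrations. Both classes are closed under products. When $m$ is finite, a weak equivalence is bijective on the top cells with any given source and target, since $\sim$ is equality on top cells.
\end{rem}

\subsection{Weights}\label{ss:weights}

From now on, $\cC$ is a small $\cV$-category. A \textbf{weight} is a $\cV$-functor $W\colon\cC\to\cV$, and a \textbf{map} of weights is a $\cV$-natural transformation. We write $\gamma\cdot w$ for the action of a cell $\gamma$ of $\cC(c,c')$ on a cell $w$ of $W(c)$. A cell of $W$ means a cell of some $W(c)$.

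The $W$-weighted limit of $F\colon\cC\to\cV$ is the hom-object $\{W,F\}=[\cC,\cV](W,F)$; see \cite{Kelly}. Its $k$-cells are the maps $W\times D_k\to F$, and they can be described as follows.

\begin{lemma}\label{lem:cells}
Let $a,a'\colon W\to F$ be maps, and let $k\geq1$. A $k$-cell of $\{W,F\}$ with $0$-source $a$ and $0$-target $a'$ amounts to a family of $k$-cells $u_x$ of $F$ with $0$-source $a(x)$ and $0$-target $a'(x)$, indexed by the objects $x$ of $W$, such that
\begin{rome}
\item $u_{\gamma\cdot x}=\gamma\cdot u_x$ for every object $\gamma$ of $\cC(c,c')$ and every object $x$ of $W(c)$,
\item each of the families $v=u$, $s_iu$, $t_iu$, for $1\leq i<k$, satisfies
\begin{equation}\label{eq:nat}
a(w)*_0v_y=v_x*_0a'(w)
\end{equation}
for every cell $w$ of $W$ with $s_0w=x$ and $t_0w=y$.
\end{rome}
\end{lemma}

\begin{proof}
For a fixed $c$, the families satisfying (ii) are the cells of the end that computes $[W(c),F(c)](a_c,a'_c)$. The corresponding functor $W(c)\times D_k\to F(c)$ restricts to $a$ and $a'$ over the two objects of $D_k$, and its remaining values are the cells \eqref{eq:nat}. Since the action is a functor, we have
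\[\gamma\cdot(a(w)*_0v_y)=a(\gamma\cdot w)*_0(t_0\gamma\cdot v_y)\]
for every cell $\gamma$. Hence these functors commute with the action exactly when (i) holds.
\end{proof}

\begin{defn}
A weight $W$ is \textbf{flexible} if $\{W,-\}$ sends pointwise trivial fibrations to trivial fibrations. It is \textbf{semiflexible} if $\{W,-\}$ sends pointwise weak equivalences to weak equivalences.

We say that $W$ is a \textbf{retract up to equivalence} of $W'$ if there are maps $\sigma\colon W\to W'$ and $\varepsilon\colon W'\to W$ with $\varepsilon\sigma\sim\id$ in $\{W,W\}$. If also $\sigma\varepsilon\sim\id$ in $\{W',W'\}$, the two weights are \textbf{equivalent}.
\end{defn}

\begin{lemma}\label{lem:retract}
A retract of a flexible weight is flexible, and a retract up to equivalence of a semiflexible weight is semiflexible.
\end{lemma}

\begin{proof}
The first claim holds because trivial fibrations are closed under retracts.

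For the second, we begin by showing that a functor $f\colon A\to A$ with $f\sim\id$ in $[A,A]$ is a weak equivalence. Let $u\colon f\to\id$ be reversible. Its components are reversible, so $fx\sim x$ for every object $x$. By \eqref{eq:nat}, the composite of $f\colon A(x,y)\to A(fx,fy)$ with $-*_0u_y$ equals $u_x*_0-$. Division and $2$-out-of-$3$ show that $f$ is a weak equivalence on homs.

Now suppose that $\varepsilon\sigma\sim\id$ and that $W'$ is semiflexible. For every $F$, the composite
\[\{W,F\}\xrightarrow{\varepsilon^*}\{W',F\}\xrightarrow{\sigma^*}\{W,F\}\]
is equivalent to the identity, and hence is a weak equivalence. It is also natural in $F$. So for a pointwise weak equivalence $h$, the functor $\{W,h\}$ is a retract of $\{W',h\}$ in the homotopy category of $\cV$. It is therefore invertible there, and so it is a weak equivalence.
\end{proof}

\subsection{Truncation and filling}\label{ss:filling}

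Let $0\leq j<m$. The functor $\tau_j\colon m\Cat\to j\Cat$ discards the cells above dimension $j$. It preserves limits, and it has a right adjoint $\kappa_j$, which adds in each higher dimension one cell for every ordered pair of parallel $j$-cells. In particular, $\tau_j$ also preserves colimits. Applying it to homs gives a $j\Cat$-category $\tau_j\cC$, and a weight $W$ gives a weight $\tau_jW\colon\tau_j\cC\to j\Cat$.

\begin{notation}
We write $\tau=\tau_{m-1}$ if $m$ is finite, and $\tau=\id$ if $m=\omega$.
\end{notation}

\begin{constr}\label{con:filling}
Let $W$ be a weight, and let $q\colon X\to\tau_jW$ be a map of weights on $\tau_j\cC$. The \textbf{filling} of $q$ is the weight
\[X^\sharp=W\times_{\kappa_j\tau_jW}\kappa_jX\]
on $\cC$. We have $\tau_jX^\sharp=X$. For $k>j$, a $k$-cell of $X^\sharp$ is a $k$-cell $w$ of $W$ together with parallel $j$-cells of $X$ lifting $s_jw$ and $t_jw$. By adjunction, a map $Y\to X^\sharp$ is a pair of maps $f\colon Y\to W$ and $g\colon\tau_jY\to X$ with $qg=\tau_jf$.
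\end{constr}

We call $q$ \textbf{full} if, pointwise, it is surjective on objects and, for all parallel cells $x,x'$ of dimension less than $j$, every cell $qx\to qx'$ lifts to a cell $x\to x'$.

\begin{lemma}\label{lem:filling}
If $q$ is full, then $X^\sharp\to W$ is a pointwise trivial fibration.
\end{lemma}

\begin{proof}
Fullness provides the required lifts up to dimension $j$. Above dimension $j$, the description of the cells shows that lifts with a prescribed boundary exist and are unique. Since $j<m$, uniqueness also shows that parallel top cells with the same image are equal.
\end{proof}

\section{PIE weights}

In this section, we study the weights that are free below the top dimension. We identify the limits that generate them in Section~\ref{ss:generation}, and describe their internal categories of elements in Section~\ref{ss:elements}. In Section~\ref{ss:invariance}, we prove that they are flexible and semiflexible.

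\subsection{Definition and generation}\label{ss:generation}

\begin{defn}
A weight $W$ is \textbf{PIE} if $\tau W$ is a coproduct of representables.
\end{defn}

By the Yoneda lemma, this means that there is a map $P=\bigsqcup_i\cC(c_i,-)\to W$ that is bijective on cells of dimension less than $m$.

\begin{defn}
Let $m$ be finite and $k\in\{m,m+1\}$. We write $D_{m+1}=D_m$, so that $\partial D_{m+1}\to D_{m+1}$ identifies two parallel $m$-cells. Let $\cJ_k$ be the $\cV$-category with objects $0,1$, with $\cJ_k(0,1)=\partial D_k$, and with no other non-identity cells. Let $I_k\colon\cJ_k\to\cV$ be the weight with values $D_0$ and $D_k$, whose action is the map $\partial D_k\to D_k$. Limits weighted by $I_m$ are \textbf{top inserters}, and limits weighted by $I_{m+1}$ are \textbf{top equifiers}. When $m=\omega$, both classes are taken to be empty.
\end{defn}

An $I_k$-weighted colimit in $[\cC,\cV]$ is a pushout of the form $B\sqcup_{A\times\partial D_k}(A\times D_k)$. Recall from \cite{AK} that $W$ lies in the \emph{saturation} of a class $\Phi$ of weights if and only if it lies in the closure of the representables in $[\cC,\cV]$ under $\Phi$-weighted colimits. The next proof follows the two-dimensional argument of \cite{BKPS,PR}.

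\begin{prop}\label{prop:generation}
The PIE weights form the saturation of products, top inserters, and top equifiers. Moreover, the following are equivalent for a weight $W$:
\begin{rome}
\item the weight $W$ is a retract of a PIE weight,
\item the weight $\tau W$ is a retract of a coproduct of representables,
\item the weight $W$ lies in the saturation of products, top inserters, top equifiers, and splittings of idempotents.
\end{rome}
\end{prop}

\begin{proof}
For $m=\omega$, it suffices to note that retracts of coproducts of representables are closed under coproducts and retracts. So let $m$ be finite.

The functor $\tau$ preserves products and colimits, and it inverts $\partial D_k\to D_k$ for $k=m,m+1$. Hence PIE weights are closed under coproducts and under the two kinds of pushout above. The weights satisfying (ii) are closed under these colimits and under retracts. This gives one inclusion in the first statement, and shows that (iii) implies (ii).

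Conversely, let $W$ be PIE, with $P\to W$ as above. Attach to $P$ one copy of $\cC(c,-)\times D_m$ for each top cell of $W(c)$, along its boundary. This is a single $I_m$-weighted colimit $P_1$ of coproducts of representables. The map $P_1\to W$ is bijective below dimension $m$ and surjective on top cells.

Next, take one copy of $\cC(c,-)\times\partial D_{m+1}$ for each pair of top cells of $P_1(c)$ with the same image in $W(c)$; such cells are parallel. Let $P_2$ be the resulting $I_{m+1}$-weighted colimit. A map out of $P_1$ factors through $P_2$ exactly when it identifies all these pairs, that is, exactly when it factors through $W$. Both factorizations are unique, so $P_2\cong W$. This proves the first statement, and shows that (i) implies (iii).

Finally, suppose that $\tau W$ is a retract of $\tau P$, where $P$ is a coproduct of representables. The filling of the retraction $\tau P\to\tau W$ is PIE. By Construction~\ref{con:filling}, its projection to $W$ has a section. So (ii) implies (i).
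\end{proof}

\subsection{The internal category of elements}\label{ss:elements}

Let $U=\tau W$. Its \textbf{internal category of elements} $\el U$ is the category internal to $(m-1)\Cat$ with
\[(\el U)_0=\bigsqcup_cU(c)\quad\text{and}\quad(\el U)_1=\bigsqcup_{c,c'}\tau\cC(c,c')\times U(c),\]
whose source is the projection and whose target is the action. Here $\omega-1=\omega$. We use the following results, dual to \cite[Theorems A and B, and \S 6]{MSV}, which apply since the base is cartesian closed and extensive.
\begin{itemize}
\item The functor $\el$ is fully faithful as a functor to internal categories over the internalization of $\tau\cC$.
\item For an object $x$ of $U(c)$, the projection from the internal slice under $(c,x)$ to $\el U$ is the image under $\el$ of the map $\tau\cC(c,-)\to U$ classifying $x$.
\item This map is invertible if and only if $(c,x)$ is an internal initial object.
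\end{itemize}

\begin{defn}
An object of an internal category is \textbf{natural weakly initial} if the projection from the slice under it has a section.
\end{defn}

The \textbf{connected components} of $\el U$ are determined by the equivalence relation on the pairs $(c,x)$ generated by the $1$-cells of each $U(c)$ and by the relations between $(c,x)$ and $(c',\gamma\cdot x)$. Each class spans a subweight $U_\alpha$, and we have $U=\bigsqcup_\alpha U_\alpha$ and $\el U=\bigsqcup_\alpha\el U_\alpha$.

\begin{prop}\label{prop:elements}
The weight $W$ is PIE if and only if each connected component of $\el\tau W$ has an internal initial object. It is a retract of a PIE weight if and only if each connected component has a natural weakly initial object.
\end{prop}

\begin{proof}
Representables are connected, and a map from a connected weight to a coproduct factors through one summand. Hence $U$ is a coproduct of representables if and only if each $U_\alpha$ is representable. Likewise, $U$ is a retract of such a coproduct if and only if each $U_\alpha$ is a retract of a representable.

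The first claim now follows from the third result above. A section of a slice projection automatically lies over the internalization of $\tau\cC$. So, by the first two results, it is the same as a section of $\tau\cC(c,-)\to U_\alpha$. The second claim then follows from Proposition~\ref{prop:generation}.
\end{proof}

\begin{ex}
In the main cases, these conditions read as follows.
\begin{enumerate}
\item When $m=1$, the category $\el\tau W$ is the ordinary category of elements of the functor of objects of $W$. We obtain the criteria of \cite{PR} and \cite{GP}.
\item When $m=2$, it is a double category. A PIE weight is obtained from a coproduct of representables by adding $2$-cells and equations between $2$-cells.
\item[($\omega$)] When $m=\omega$, the PIE weights are just the coproducts of representables.
\end{enumerate}
\end{ex}

\subsection{Invariance}\label{ss:invariance}

In this subsection, let $m$ be finite, and let $W$ be a PIE weight, with a chosen map $P\to W$ as above. We identify the cells of $P$ and $W$ below dimension $m$. For a diagram $F$, an object of $\{W,F\}$ is then an object $a$ of $\{P,F\}=\prod_iF(c_i)$ together with an \textbf{extension} $\theta$ of $a$ to the top cells of $W$.

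\begin{defn}
Let $\theta$ and $\theta'$ be extensions of $a$ and $a'$. A $1$-cell $u\colon a\to a'$ of $\{P,F\}$ is \textbf{admissible} for $(\theta,\theta')$ if
\begin{equation}\label{eq:adm}
\theta(w)*_0u_y=u_x*_0\theta'(w)
\end{equation}
for every top cell $w$ of $W$, where $x=s_0w$ and $y=t_0w$.
\end{defn}

The two sides of \eqref{eq:adm} are always parallel, by \eqref{eq:nat} for $P$.

\begin{lemma}\label{lem:admissible}
The hom $\{W,F\}(\theta,\theta')$ is the full subcategory of $\{P,F\}(a,a')$ on the admissible $1$-cells. If $u$ is admissible and $u\sim v$, then $v$ is admissible.
\end{lemma}

\begin{proof}
For $m=1$, this is Lemma~\ref{lem:cells}, so let $m\geq2$. Consider a cell $\varphi$ of $\{P,F\}$ of dimension at least $2$, with $1$-source $u\colon a\to a'$ and $1$-target $v$. For a top cell $w$ of $W$, the interchange law gives
\begin{align*}
\theta(w)*_0\varphi_y&=(\theta(w)*_0u_y)*_1(a(t_1w)*_0\varphi_y)=(a(s_1w)*_0\varphi_y)*_1(\theta(w)*_0v_y),\\
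\varphi_x*_0\theta'(w)&=(u_x*_0\theta'(w))*_1(\varphi_x*_0a'(t_1w))=(\varphi_x*_0a'(s_1w))*_1(v_x*_0\theta'(w)).
\end{align*}
The cells $s_1w$ and $t_1w$ belong to $P$, so the factors involving them agree in the two lines. If $u$ is admissible, the middle expressions are therefore equal, and $\varphi$ satisfies \eqref{eq:nat} for $w$. The same applies to the iterated sources and targets of $\varphi$ of dimension at least $2$. The first claim now follows from Lemma~\ref{lem:cells}.

Suppose further that $\varphi$ is a reversible $2$-cell. The right-hand expressions are equal, and they have the same reversible first factor. Their second factors are parallel top cells. Division in the $(m-1)$-category $F(c)(a(x),a'(y))$ shows that these are equal, so $v$ is admissible.
\end{proof}

\begin{lemma}\label{lem:transport}
Let $u\colon a\to a'$ be a reversible $1$-cell of $\{P,F\}$, and let $\theta'$ be an extension of $a'$. There is a unique extension $\theta$ of $a$ for which $u$ is admissible. Moreover, $u\colon\theta\to\theta'$ is reversible in $\{W,F\}$.
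\end{lemma}

\begin{proof}
By division and Remark~\ref{rem:top}, equation \eqref{eq:adm} has a unique solution $\theta(w)$ with source $a(s_{m-1}w)$ and target $a(t_{m-1}w)$. Uniqueness shows that $\theta$ agrees with $a$ on the top cells coming from $P$, which include the identities.

The cell $\theta(w)*_i\theta(w')$ solves \eqref{eq:adm} for $w*_iw'$. For $i=0$, this follows by applying \eqref{eq:adm} twice, and for $i\geq1$ it follows by interchange. For a top cell $\gamma$ of $\cC(c,c')$, we have
\[(\gamma\cdot\theta(w))*_0u_{t_0\gamma\cdot y}=\gamma\cdot(\theta(w)*_0u_y)=\gamma\cdot(u_x*_0\theta'(w))=u_{s_0\gamma\cdot x}*_0\theta'(\gamma\cdot w),\]
so $\gamma\cdot\theta(w)$ solves \eqref{eq:adm} for $\gamma\cdot w$. By uniqueness, $\theta$ is a map of weights.

Let $\bar u\colon a'\to a$ be a weak inverse of $u$. By the first part, $\bar u$ is admissible for $(\theta'',\theta)$, for some extension $\theta''$ of $a'$. Then $\bar u*_0u$ is admissible for $(\theta'',\theta')$, and by Lemma~\ref{lem:admissible} so is the identity of $a'$. Hence $\theta''=\theta'$, and $\bar u$ is a $1$-cell $\theta'\to\theta$. The higher cells witnessing that $u$ is reversible belong to $\{W,F\}$ by the fullness in Lemma~\ref{lem:admissible}.
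\end{proof}

\begin{prop}\label{prop:PIE}
For every $1\leq m\leq\omega$, PIE weights are flexible and semiflexible.
\end{prop}

\begin{proof}
Let $h\colon F\to G$ be a pointwise weak equivalence. Then $\{P,h\}$ is a product of weak equivalences, and so it is a weak equivalence. It is a trivial fibration if $h$ is pointwise so. This settles the case $m=\omega$, where $W=P$.

Let $m$ be finite. Since $h$ is bijective on top cells with a given boundary, we have two facts.
\begin{rome}
\item For an object $a$ of $\{P,F\}$, composition with $h$ is a bijection from the extensions of $a$ to those of $ha$.
\item A $1$-cell $u$ is admissible for $(\theta,\theta')$ if and only if $hu$ is admissible for $(h\theta,h\theta')$.
\end{rome}

Take an object of $\{W,G\}$, given by an extension of some $b$. Choose $a$ with $ha\sim b$. By Lemma~\ref{lem:transport}, the given object is equivalent to an extension of $ha$, which lies in the image of $\{W,h\}$ by (i).

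On homs, the weak equivalence $\{P,F\}(a,a')\to\{P,G\}(ha,ha')$ preserves and reflects admissibility by (ii). Admissibility is invariant under $\sim$, so this functor restricts to a weak equivalence between the full subcategories of Lemma~\ref{lem:admissible}. Hence $\{W,h\}$ is a weak equivalence.

If $h$ is a pointwise trivial fibration, we can choose $a$ with $ha=b$, and the functors on homs restrict to trivial fibrations. So $\{W,h\}$ is then a trivial fibration.
\end{proof}

\section{Rigidity below the top dimension}

We now turn to the converse. In Section~\ref{ss:lengths}, we show that a semiflexible weight has no non-zero length functions. In Section~\ref{ss:resolution}, we construct a resolution of an arbitrary weight in which such functions detect the cells that do not come from representables.

\subsection{Lengths}\label{ss:lengths}

\begin{notation}
We write $M_1$ for the monoid $(\bN,+)$. For $j\geq2$, we write $M_j$ for the monoid $\{0,1\}$ with unit $0$ and $1+1=1$.
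\end{notation}

\begin{defn}
Let $1\leq j<m$. A \textbf{$j$-length} on a weight $W$ is a function $\ell$ from the $j$-cells of $W$ to $M_j$ that vanishes on identities and satisfies
\[\ell(w*_iw')=\ell(w)+\ell(w')\quad\text{and}\quad\ell(\gamma\cdot w)=\ell(w)\]
for all $i<j$, all composable $j$-cells $w,w'$, and all $j$-cells $\gamma$ of the homs of $\cC$.
\end{defn}

\begin{prop}\label{prop:length}
Suppose that $\{W,-\}$ sends pointwise trivial fibrations to weak equivalences. Then every $j$-length on $W$ is zero, for all $1\leq j<m$.
\end{prop}

\begin{proof}
Let $\ell$ be a $j$-length, and write $\delta\colon0\to1$ for the generating cell of $D_1$. Consider the weight $\tau_jW\times D_1\times B^jM_j$ on $\tau_j\cC$, where the action is on the first factor. Its $j$-cells are triples $(w,d,\mu)$ with $d\in\{0,1,\delta\}$ and $\mu\in M_j$. Let $X$ consist of all cells of dimension less than $j$, together with the $j$-cells such that
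\begin{rome}
\item $\mu=\ell(w)$ if $d=0$,
\item $\mu=0$ if $d=1$,
\item $\mu\leq\ell(w)$ if $d=\delta$ and $j=1$.
\end{rome}

We check that $X$ is a subweight. It contains the identities because $\ell$ vanishes on them, and it is closed under the action because $\ell$ is invariant. A composite lies over $0$, or over $1$, only if both factors do. So (i) and (ii) are preserved by composition. Condition (iii) is preserved because every $1$-cell of $X$ then satisfies $\mu\leq\ell(w)$, and $\ell$ is additive.

The projection $X\to\tau_j(W\times D_1)$ is bijective below dimension $j$ and surjective on $j$-cells, so it is full. By Lemma~\ref{lem:filling}, its filling is a pointwise trivial fibration $F\to W\times D_1$. By Construction~\ref{con:filling}, the two inclusions $W\to W\times D_1$ lift to maps $a_0,a_1\colon W\to F$, given on $j$-cells by
\[a_0(w)=(w,0,\ell(w))\quad\text{and}\quad a_1(w)=(w,1,0).\]

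The identity of $W\times D_1$ is a $1$-cell of $\{W,W\times D_1\}$ between the two inclusions. Since $\{W,F\}\to\{W,W\times D_1\}$ is a weak equivalence, there is a $1$-cell $u\colon a_0\to a_1$ in $\{W,F\}$. Regard each $u_x$ as a $j$-cell of $X$, and let $\mu_x\in M_j$ be its last coordinate. Taking last coordinates in \eqref{eq:nat}, we obtain
\begin{equation}\label{eq:potential}
\ell(w)+\mu_y=\mu_x
\end{equation}
for every $j$-cell $w$ with $s_0w=x$ and $t_0w=y$. It remains to show that every $\mu_x$ is zero.

If $j\geq2$, then $u_x$ is an identity $j$-cell, so $\mu_x=0$. If $j=1$, then $u_x=(e_x,\delta,\mu_x)$ for some $1$-cell $e_x\colon x\to x$ of $W$. Applying \eqref{eq:potential} to $w=e_x$ and cancelling in $\bN$ gives $\ell(e_x)=0$. By (iii), we get $\mu_x=0$.
\end{proof}

\begin{rem}
The hypothesis $j<m$ is used in Lemma~\ref{lem:filling}. In the top dimension, a trivial fibration cannot have two parallel lifts of one cell, so there is no room for the coordinate $\mu$. This is why the top cells of a flexible weight are unconstrained.
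\end{rem}

\subsection{A resolution}\label{ss:resolution}

Let $W$ be any weight, and let
\[P=\bigsqcup_{c,\ x\in\tau_0W(c)}\cC(c,-)\longrightarrow W\]
be the canonical map, which is surjective on objects. We enlarge $P$ to a trivial fibration over $W$, in such a way that a composite involving a new cell is always new.

\begin{constr}\label{con:Q}
By induction on $j<m$, we construct full maps $Q_j\to\tau_jW$ with $\tau_{j-1}Q_j=Q_{j-1}$, such that $Q_j$ contains $\tau_jP$ as a subweight over $\tau_jW$. The cells of $\tau_jP$ are called \textbf{old}, and the others \textbf{new}. The following property will hold.
\begin{itemize}
\item[($\star$)] A composite is old if and only if both factors are old. The cells $1_z$ and $\gamma\cdot z$ are old if and only if $z$ is old.
\end{itemize}

Set $Q_0=\tau_0P$. Given $Q_{j-1}$, with $1\leq j<m$, let $R=\tau_j(Q_{j-1}^\sharp)$. The map $R\to\tau_jW$ is full, and Construction~\ref{con:filling} gives a map $r\colon\tau_jP\to R$. The $j$-cells of $Q_j$ are of two kinds:
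\begin{rome}
\item the $j$-cells $z$ of $P$, for which we set $\bar z=r(z)$ and $|z|=0$,
\item the pairs $z=(y,\mu)$ of a $j$-cell $y$ of $R$ and a non-zero element $\mu\in M_j$, for which we set $\bar z=y$ and $|z|=\mu$.
\end{rome}
The source and target of $z$ are those of $\bar z$. Composites, identities, and actions involving only old cells are computed in $P$. In all other cases, we set
\[z*_iz'=(\bar z*_i\bar z',\,|z|+|z'|),\qquad\gamma\cdot z=(\gamma\cdot\bar z,\,|z|),\qquad1_x=(1_x,1).\]
The last formula concerns a new $(j-1)$-cell $x$, so it only occurs when $j\geq2$.
\end{constr}

\begin{lemma}
These data define a weight $Q_j$ with the stated properties.
\end{lemma}

\begin{proof}
A sum in $M_j$ is zero only if both terms are zero. So the operations are well defined and satisfy ($\star$). By construction, $z\mapsto\bar z$ preserves all operations, and so the axioms on sources and targets hold.

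Consider an instance of any other axiom for a $j$-category or for the action. If all the cells of $Q_j$ in it are old, it holds in $P$; here we use that the sources and targets of old cells are old. Otherwise both sides are new by ($\star$), and they have the same image in $R$. It then suffices to compare their labels in $M_j$. For $j\geq2$, both labels are $1$. For $j=1$, all identities have label $0$, and each side has as its label the sum of the labels of the same $1$-cells.

Finally, $Q_j\to R$ is bijective below dimension $j$ and surjective on $j$-cells. Hence $Q_j\to\tau_jW$ is full.
\end{proof}

If $m$ is finite, let $Q=Q_{m-1}^\sharp$, and let $W'\subseteq Q$ be the filling of $\tau P\to\tau W$. If $m=\omega$, let $Q$ be the weight with $\tau_jQ=Q_j$ for all $j$, and let $W'=P\subseteq Q$. In both cases, $W'$ is PIE and the projection $p\colon Q\to W$ is a pointwise trivial fibration. A map into $Q$ factors through $W'$ exactly when it sends all cells of dimension less than $m$ to old cells.

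\begin{prop}\label{prop:factor}
Suppose that $\{W,-\}$ sends pointwise trivial fibrations to weak equivalences. Then every map $\sigma\colon W\to Q$ factors through $W'$.
\end{prop}

\begin{proof}
We show by induction on $j<m$ that $\sigma$ sends $j$-cells to old cells. All objects of $Q$ are old. Let $j\geq1$, assume the claim in lower dimensions, and set $\ell(w)=|\sigma(w)|$ for each $j$-cell $w$ of $W$.

The function $\ell$ is additive and invariant under the action, by Construction~\ref{con:Q}. It vanishes on identities, because $\sigma(1_x)$ is the identity of the old cell $\sigma(x)$. Hence $\ell$ is a $j$-length, and it is zero by Proposition~\ref{prop:length}. So $\sigma(w)$ is old for every $j$-cell $w$.
\end{proof}

\section{The classification}

We prove the two characterizations in Section~\ref{ss:main}, and specialize them to ordinary indexing categories in Section~\ref{ss:ordinary}.

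\subsection{Flexible and semiflexible weights}\label{ss:main}

\begin{theorem}\label{thm:flexible}
For a weight $W\colon\cC\to m\Cat$, the following are equivalent:
\begin{rome}
\item the weight $W$ is flexible,
\item the weight $\tau W$ is a retract of a coproduct of representables,
\item each connected component of $\el\tau W$ has a natural weakly initial object,
\item the weight $W$ lies in the saturation of products, top inserters, top equifiers, and splittings of idempotents.
\end{rome}
\end{theorem}

\begin{proof}
By Propositions~\ref{prop:generation} and~\ref{prop:elements}, each of (ii), (iii), and (iv) says that $W$ is a retract of a PIE weight. Such a retract is flexible by Proposition~\ref{prop:PIE} and Lemma~\ref{lem:retract}.

Conversely, let $W$ be flexible. Then $\{W,p\}\colon\{W,Q\}\to\{W,W\}$ is surjective on objects, so $p$ has a section. By Proposition~\ref{prop:factor}, this section factors through $W'$, and so $W$ is a retract of the PIE weight $W'$.
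\end{proof}

\begin{theorem}\label{thm:semiflexible}
For a weight $W\colon\cC\to m\Cat$, the following are equivalent:
\begin{rome}
\item the weight $W$ is semiflexible,
\item the functor $\{W,-\}$ sends pointwise trivial fibrations to weak equivalences,
\item the weight $W$ is a retract up to equivalence of a PIE weight.
\end{rome}
In particular, every flexible weight is semiflexible.
\end{theorem}

\begin{proof}
Clearly (i) implies (ii), and (iii) implies (i) by Proposition~\ref{prop:PIE} and Lemma~\ref{lem:retract}. If (ii) holds, then $\{W,p\}$ is a weak equivalence, so there is a map $\sigma\colon W\to Q$ with $p\sigma\sim\id$. By Proposition~\ref{prop:factor}, it factors through $W'$, which gives (iii).
\end{proof}

\begin{ex}\label{ex:sharp}
For $m\geq2$, a semiflexible weight need not be equivalent to a flexible one. Let $L$ be the category with set of objects $\bN$ and with a unique morphism $k\to l$ whenever $k=l$ or $k,l\geq1$. Addition makes $L$ strict monoidal. Let $\cC$ be the one-object $\cV$-category with hom $L$, so that $L$ is the representable weight. Let $W$ be the codiscrete category on $\bN$, on which $L$ acts by addition.

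The inclusion $\varepsilon\colon L\to W$ and the shift $\sigma\colon W\to L$, $k\mapsto k+1$, are maps of weights. Since $W$ is codiscrete, $\varepsilon\sigma\sim\id$, and so $W$ is semiflexible.

On the other hand, $0$ is the only idempotent of $\bN$, so $L$ has no proper retracts as a weight. By Theorem~\ref{thm:flexible} and the proof of Proposition~\ref{prop:elements}, the truncation of a flexible weight is then a coproduct of copies of $L$. Since $m\geq2$, truncation keeps the $1$-cells. The underlying $m$-category of a flexible weight is therefore empty or disconnected, whereas $W$ is non-empty and connected.
\end{ex}

\subsection{Ordinary indexing categories}\label{ss:ordinary}

In this subsection, let $m\geq2$, and let $\cC$ be an ordinary category. The representables are then discrete. Recall that a functor from $\cC$ to sets is projective if and only if it is a retract of a coproduct of representables.

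\begin{theorem}\label{thm:ordinary}
A weight on $\cC$ is flexible if and only if its cells of dimension $0<k<m$ are identities and its functor of objects is projective. It is semiflexible if and only if it is equivalent to a flexible weight.
\end{theorem}

\begin{proof}
The first claim restates condition (ii) of Theorem~\ref{thm:flexible}. A weight equivalent to a flexible one is semiflexible by Theorem~\ref{thm:semiflexible} and Lemma~\ref{lem:retract}.

Conversely, let $W$ be semiflexible. Choose $\sigma\colon W\to W'$ and $\varepsilon\colon W'\to W$ with $W'$ PIE and $\varepsilon\sigma\sim\id$. Then $e=\sigma\varepsilon$ satisfies $e^2\sim e$. All $1$-cells of $W'$ are identities, so \eqref{eq:nat} gives $e^2=e$. Split this idempotent as $e=ir$, with $r\colon W'\to W''$ and $ri=\id$. The weight $W''$ is flexible, and we have
\[(r\sigma)(\varepsilon i)=rei=\id\quad\text{and}\quad(\varepsilon i)(r\sigma)=\varepsilon\sigma\varepsilon\sigma\sim\id.\qedhere\]
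\end{proof}

\begin{ex}
Taking $\cC$ to be the terminal category, we find the $m$-categories $X$ for which the cartesian internal hom $[X,-]$ preserves weak equivalences.
\begin{enumerate}
\item[($m$)] When $2\leq m<\omega$, they are those equivalent, through strictly natural equivalences, to a coproduct of $m$-categories $B^mM$ with $M$ a commutative monoid.
\item[($\omega$)] When $m=\omega$, they are those equivalent in the same sense to a set.
\end{enumerate}
In particular, the cofibrant weight $D_1$ is not semiflexible. This contrasts with the case $m=1$, where every category $X$ is flexible.
\end{ex}

\begin{cor}\label{cor:pullback}
If $W$ is a semiflexible weight on $\cC$ and every value of $F\colon\cC\to m\Cat$ is non-empty, then $\{W,F\}$ is non-empty. Consequently, there is no weight $W$ on the cospan category for which $\{W,-\}$ is naturally weakly equivalent to the homotopy pullback functor.
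\end{cor}

\begin{proof}
By Theorem~\ref{thm:semiflexible}, there is a map from $W$ to a PIE weight $W'$. All $1$-cells of $W'$ are identities, so sending each cell to its $0$-source defines a map $W'\to\tau_0W'$, where the target is regarded as a discrete weight. This target is a coproduct of representables, so it admits a map to $F$. The composite is an object of $\{W,F\}$.

A weight computing homotopy pullbacks would be semiflexible. But the cospan of non-empty sets $\{0\}\to\{0,1\}\leftarrow\{1\}$ has empty homotopy pullback, since its legs land in different connected components.
\end{proof}

\begin{rem}
Changing the indexing $n$-category does not help. For a $\cV$-functor $K\colon\cJ\to\cC$ and a weight $V$ on $\cJ$, we have $\{V,FK\}\cong\{\mathrm{Lan}_KV,F\}$, so Corollary~\ref{cor:pullback} still applies. The same cospan shows that comma objects and iso-comma objects, which are PIE limits for $n=2$, are not semiflexible for any $n\geq3$.
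\end{rem}

\end{document}
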